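# Exact threshold of local correlations and star phases in the model of semi-hard-core bosons on a square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semi-hard-core bosons with pair transfer $t$, intersite repulsion $V\ge 3t/4$ and local correlation parameter $\Delta$. We prove that the ground state at doping $0<|x|<1/2$ is classical above, and only above, the threshold $\Delta_c=\tfrac12\big(V+\sqrt{9V^2+4t^2}\big)$. For $V=0.75t$ this is $1.8802t$, compared with the mean-field value $1.5t$ and a Monte Carlo estimate of $2.0t$. Just below $\Delta_c$ we find all ground states. They are gases of entangled five-site stars, which pack into an incompressible phase at $|x|=3/8$. We also prove charge order and exponential decay of pair correlations at low temperature.

## 1. Introduction

Lattice bosons with at most two particles per site give a simple setting for the competition between charge order and superfluidity [1]. When only pairs move, the system is described by the pseudospin-1 Hamiltonian [2–4]

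$$
H=\Delta\sum_i S_{iz}^2+V\sum_{\langle ij\rangle}S_{iz}S_{jz}-t\sum_{\langle ij\rangle}\big(S_{i+}^2S_{j-}^2+S_{i-}^2S_{j+}^2\big)-\mu\sum_i S_{iz}. \tag{1}
$$

Here $S_{iz}=n_i-1$, and $S_{i\pm}^2$ interchange the states $S_{iz}=\pm1$ with unit amplitude. On $N$ sites the doping is $x=N^{-1}\sum_iS_{iz}$. By symmetry we take $x\ge0$.

In the mean-field approximation (MFA) there are two charge-ordered ground states for $x<1/2$ [2, 3]. The phase CO1 consists of isolated doubly occupied sites and has energy $x\Delta$ per site. The phase CO2 also contains empty sites and has energy $(1-x)\Delta-2V(1-2x)$. The two meet at $\Delta=2V$.

Quantum Monte Carlo (QMC) simulations by Panov, Moskvin, Vasinovich and Konev at $V=0.75t$ moved the end of this line from $1.5t$ to about $2.0t$ [2]. They also suggested that these phases have more structure than the MFA allows. Ulitko, Konev, Chikov and Panov [4] computed temperature phase diagrams at the same $V$ on lattices up to $24\times24$. They concluded that quantum fluctuations leave the MFA picture qualitatively intact and renormalize $\Delta$.

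Here we determine this renormalization exactly for the boundary of CO1, and we show that the phases below the boundary differ qualitatively from the MFA ones. The results hold for all $V\ge0.75t$ and use no expansion in $t$. Rigorous work on related models covers the atomic limit [5] and entropic order in diluted spin systems [6]. We know of no earlier exact ground states of (1) in the regime treated here.

Several ingredients are known. The five-site star appears in Anderson's bound for antiferromagnets [7]. We bound the transfer term in the manner of Barta [8] and redistribute energy locally, as in the method of $m$-potentials [9]. Cluster ground states protected by local conservation laws occur in the diamond chain [10], and hard-core lattice gases describe localized magnons [11]. The new ingredient is a lower bound on the energy of clusters of arbitrary shape and size.

Section 2 proves this bound. Section 3 derives the phase states and compares them with earlier results.

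## 2. Lower bound on cluster energies

### 2.1. Clusters and stars

We set $t=1$ and write $+,0,-$ for the values of $S_{iz}$. The transfer term exchanges $+$ and $-$ along a bond, so the set of $0$ sites is conserved. A *cluster* is a connected component of its complement, together with its conserved number of $-$ sites.

- A *single* is a cluster consisting of one $+$ site.
- A *star* is a cluster consisting of a centre and its four neighbours, the *arms*, with exactly one $-$.
- Every other cluster is *irregular*.

Let $r$ be the positive root of $4r+6V=1/r$, and put

$$
\Delta_c=2V+2r,\qquad a=\mu-\Delta,\qquad c=V-\frac a4,\qquad \varepsilon=\mu+\Delta-2\Delta_c .
$$

Let $E_{\alpha\alpha'}$ count the bonds with end states $\alpha,\alpha'$, and let $N_\pm$ count the $\pm$ sites. Spreading each on-site term over the four adjacent bonds gives, on a torus,

$$
H=-\frac{aN}{2}+\varepsilon N_-+K,\qquad K=(V-c)E_{00}+\sum_C K_C, \tag{2}
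$$

$$
K_C=(2V+r-c)E_{0-}+(4V+2r-c)E_{--}+cE_{++}+rE_{+-}-W. \tag{3}
$$

In (3) only bonds touching the cluster $C$ are counted, and $W$ is the sum of the exchanges on these bonds.

For a single, $K_C=0$. For a star, the diagonal element of $K_C$ is $4r$ when the $-$ is at the centre and $1/r$ when it is on an arm. The eigenvalues are $0$, $1/r$ (three times) and $1/r+4r$. The zero mode is

$$
|\star\rangle\propto|{-}\text{ at the centre}\rangle+r\sum_{\text{arms}}|{-}\text{ on that arm}\rangle . \tag{4}
$$

**Lemma.** *Let $V\ge3/4$. There is $\gamma=\gamma(V)>0$ such that $K_C\ge\gamma|C|$ for every irregular cluster $C$ and every $c\in[0.74,V]$.*

The rest of this section is the proof. For $V\ge 3/4$ we have $-0.19<dr/dV<0$, and therefore

$$
r\le0.1901,\qquad rc\le rV=\frac{1-4r^2}{6}<\frac16,\qquad 4r+V\ge1.5103. \tag{5}
$$

### 2.2. Weights and budgets

Let $\sigma$ be a configuration, $e$ a $+-$ bond in it, and $\sigma^e$ the configuration after the exchange on $e$. Suppose that positive weights satisfy $w(\sigma,e)\,w(\sigma^e,e)=1$. Then every wave function $\phi$ obeys

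$$2|\phi(\sigma)\phi(\sigma^e)|\le w(\sigma,e)|\phi(\sigma)|^2+w(\sigma^e,e)|\phi(\sigma^e)|^2 .$$

Hence $W$ is bounded above by the diagonal operator $\sum_e w(\sigma,e)$. We will share out the diagonal part of (3) so that it covers these weights.

The $+$ neighbours of a $-$ site are its *leaves*. A $-$ site with four leaves is *full*. A $+$ site is

- *free* if it has no $-$ neighbour;
- *open* if its neighbours are $+++-$;
- *critical* if it is open and is the only leaf of its $-$ neighbour.

**Rule 1.** The energy $c$ of a $++$ bond is divided between its ends. If exactly one end is free, the other receives all of it. If both are free, it is unused. Otherwise each end receives $c/2$, with one exception.

The exception applies when one end $k$ is open and is the only $+$ neighbour of the other end $k'$. If $k'$ has $m$ neighbours in state $-$, it receives

$$
\frac{\min(m,2)\,c}{12}\ \text{ if $k$ is critical},\qquad \frac{(m+1)\,c}{8}\ \text{ otherwise},
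$$

and $k$ receives the rest. Thus a site with at least two $+$ neighbours, unless it is free, receives at least $c/2$ from each of these bonds.

Each $+$ site divides its receipts equally among its $+-$ bonds. We call this share $f$.

**Rule 2.** A $-$ site collects $r$ per leaf, the energy of its $0-$ bonds, and half the energy of its $--$ bonds. Suppose that $q$ of its neighbours are not $+$, and that $m$ of these are $-$. Its fund is then

$$
\Phi=4r+q(2V-c)+\frac{mc}{2}\ \ge\ 1.51+0.75(q-1)+0.37m, \tag{6}
$$

where the inequality is for $q\ge1$.

A non-full site divides $\Phi$ equally among its $+-$ bonds, unless it has both open and non-open leaves and its neighbours are listed below. In that case each non-open leaf gets the stated amount, and the open leaves share the rest equally.

| Neighbours | $+++-$ | $++00$ | $++-0$ | $++--$ |
|---|---|---|---|---|
| Amount | $0.55$ | $\zeta_0=0.5$ | $\zeta_1=0.65$ | $\zeta_2=0.8$ |

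By (6), an open leaf always gets at least the equal share.

**Rule 3.** Suppose that a $-$ site $j$ has exactly two leaves: an open leaf $i$, and a leaf $k$ with neighbours $++--$. Suppose also that $k$ is the only leaf of its other $-$ neighbour $l$. Then the amount $2V$ is moved from the bond $lk$ to the bond $ji$. A bond gives at most once.

Let $g$ be the amount that a bond holds from Rules 2 and 3. A $+-$ bond at a non-full site has the budget $R=g+f$. A full site has the pooled budget $4r+\sum f$ for its four bonds. A $-$ site without leaves keeps its fund. These amounts, together with the unused energy, add up to the diagonal part of $K_C$.

The *side* of a bond at one of its ends is the list of states of the other three neighbours of that end. The exchange on the bond changes neither side. If both sides are $+++$, we put $w=1$. The other two cases follow.

### 2.3. Neither side is $+++$

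Call a side *marked* if it contains a $+$ site whose three further neighbours are all $+$. Because the lattice is bipartite, the exchange does not affect the marking. Such a site is an open leaf when the end of the bond is $-$, and it is free when the end is $+$.

In the present case the leaf on the bond is not open. The rules and (6) give the following lower bounds on $g$, when the end with the given side is $-$, and on $f$, when it is $+$.

| Class | Side | $g\ge$ | $f\ge$ |
|---|---|---|---|
| I | $++-$ unmarked; $+-0$ marked | 0.626 | 0.37 |
| II | $++-$ marked | 0.55 | 0.555 |
| III | $++0$; $+00$ marked | 0.5 | 0.74 |
| IV | $+--$ marked | 0.8 | 0.246 |
| V | $+00$ or $+-0$, unmarked | 1.13 | 0.061 |
| VI | $+--$ unmarked; no $+$ | 1.5 | 0 |

The last row allows for the loss in Rule 3. For sides $X$ and $X'$, the budgets before and after the exchange have the product $RR'=(g_X+f_{X'})(g_{X'}+f_X)$. Its lower bounds are:

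| | I | II | III | IV | V | VI |
|---|---|---|---|---|---|---|
| I | $*$ | 1.08 | 1.18 | 1.02 | 1.03 | 1.17 |
| II | | 1.22 | 1.36 | 1.07 | 1.02 | 1.13 |
| III | | | 1.53 | 1.14 | 1.04 | 1.12 |
| IV | | | | 1.09 | 1.18 | 1.39 |
| V | | | | | 1.41 | 1.76 |
| VI | | | | | | 2.25 |

For the entry $*$, first suppose that one side is $+-0$. It has $g=0.65$, so $RR'\ge1.02\cdot0.996>1$. If instead both sides are $++-$, each factor is at least

$$
\frac{4r+2V-c/2}{3}+\frac c2=\frac{4r+2V+c}{3}\ge\frac{2.2603+0.74}{3}>1 .
$$

Thus $RR'>1$ in every case. The weights $w=\sqrt{R/R'}$ and $w'=\sqrt{R'/R}$ lie strictly below their budgets.

### 2.4. Bonds at a full site

Let $i$ be full in $\sigma$. For a leaf $j$, let $f_j$ be the share of the bond $e=ij$ in $\sigma$, and let $m_j$ be the number of $-$ sites in the side at $j$. Call $j$ *bare* if this side contains no $+$, and *loaded* if it contains both $+$ and $-$.

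An open leaf has $w_j=1<r+f_j$, because $f_j\ge3c/2$. For any other leaf, the site $j$ is not full in $\sigma^e$. Let $R_j$ be the budget of $e$ in $\sigma^e$, and put $w_j=1/R_j$. We claim that

$$
\sum_jw_j\le4r+\sum_jf_j, \tag{7}
$$

and that the inequality is strict unless all four sides are $000$.

In $\sigma^e$ the site $i$ is open, and it is critical exactly when $j$ is bare. Therefore

$$
R_j=g_j+3c-\sum_{k\ne j}\tau_{kj}, \tag{8}
$$

where $g_j$ is evaluated in $\sigma^e$ and $\tau_{kj}$ is what the leaf $k$ takes from the bond $ik$ there. By Rule 1:

- $\tau_{kj}=0$ if $m_k=0$;
- $\tau_{kj}=c/2$ if $k$ is loaded;
- for a bare $k$ with $m_k\ge1$, $\tau_{kj}=\min(m_k,2)c/12$ if $j$ is bare, and $\tau_{kj}=(m_k+1)c/8$ if it is not.

Let $u$ be the number of leaves with side $000$, let $h$ be the number of loaded leaves, and put $Y=\sum_{k\text{ bare}}(3-m_k)$.

We use the increasing concave function $\psi(\delta)=\delta/(1+r\delta)$. It satisfies $(1/r+\delta)^{-1}=r-r^2\psi(\delta)$ and, by (5),

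$$
\psi(s-s')\ge\tfrac45s-\tfrac43s'\qquad\text{for }0\le s,s'\le\tfrac32c. \tag{9}
$$

**Bare leaves.** Equations (6) and (8) give $R_j=1/r+\delta_j$, with $\delta_j=m_jc/2-\sum_{k\neq j}\tau_{kj}$. If $m_j=0$, then (9) gives

$$
\psi(\delta_j)\ge-\tfrac23hc-\tfrac c9\sum_{k\text{ bare}}\min(m_k,2).
$$

If $m_j=m\ge1$, then

$$
\delta_j\ge\frac{mc}2-\frac{hc}2-\frac{(3-u-h)c}6\ge\frac{umc}6-\frac{h(3-m)c}6 .
$$

The last two expressions differ by $(m-1)(3-u-h)c/6\ge0$. Applying (9) and summing over the bare leaves, we obtain

$$
\sum_{j\text{ bare}}(r-w_j)\ge r^2uc\sum_{k\text{ bare}}\Big(\frac{2m_k}{15}-\frac{\min(m_k,2)}9\Big)-\frac29r^2chY. \tag{10}
$$

Each bracket with $m_k\ge1$ is positive.

If all four leaves are bare, then $h=0$ and (7) follows. For $1\le u\le3$ it is strict by (10). For $u=0$ we have $\delta_j\ge(m_j-1)c/2\ge0$. Then either some $m_j\ge2$, or all $m_j=1$ and $\delta_j=c/4$. So (7) is strict in this case too.

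**The remaining leaves.** Now suppose that some leaf is not bare, so that $Y\le9$. Let $j$ be neither bare nor open. Each bare leaf $k$ takes at most $c/2-(3-m_k)c/8$. Hence $R_j\ge R^0+Yc/8$, where $R^0=g_j+3c/2$. It suffices to prove

$$
\frac1{R^0+Yc/8}+\frac29r^2cY<r+f_j\qquad(0\le Y\le9). \tag{11}
$$

Indeed, the $h$ loaded leaves then pay for the last term of (10), and (7) is strict. The left side of (11) is convex in $Y$, so only $Y=0$ and $Y=9$ need checking.

The next table covers every side except one whose only $+$ is critical. The words "free" and "critical" refer to $\sigma$. A $+$ site of the side that is not free in $\sigma$ has at least two $-$ neighbours in $\sigma^e$. It is therefore not open there, and Rule 2 gives it only the fixed amount.

| Side at $j$ | $f_j\ge$ | $R^0\ge$ | $(r+f_j)R^0\ge$ |
|---|---|---|---|
| $++0$ | $c$ | $1.61$ | $1.19$ |
| $++-$, some $+$ free | $3c/4$ | $(4r+2V+4c)/3$ | $1/9+0.555\cdot1.73$ |
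| $++-$, no $+$ free | $c/2$ | $4r+2V-0.36$ | $0.321+0.37\cdot1.9$ |
| one $+$, free | $c/(m_j+1)$ | $\frac1{3r}+\frac{(m_j+2)c}4$ | $(1+c)^2/3$ |
| $+00$, not free or critical | $c/4$ | $4r+\frac72V-0.5$ | $0.545+0.185\cdot2.88$ |
| $+-0$, not free or critical | $3c/16$ | $4r+4V-0.65$ | $0.587+0.138\cdot3.11$ |
| $+--$, not free or critical | $c/6$ | $4r+4V-0.43$ | $0.631+0.123\cdot3.33$ |

In the fourth row the last entry follows from the Cauchy–Schwarz inequality and $f_j(m_j+2)c/4\ge c^2/3$. Where the last entry is a sum, its first term bounds $rR^0$: substitute $rV=(1-4r^2)/6$ and minimize the resulting quadratic in $r$. Its second term bounds $f_jR^0$ by (5).

Every entry in the last column exceeds $1$. So $R^0>\bar R:=1/(r+f_j)$, which is (11) at $Y=0$.

At $Y=9$ it is enough that $1/(\bar R+9c/8)+2r^2c\le1/\bar R$. This is equivalent to

$$r\bar R\,(r\bar R+9rc/8)\le9/16 .$$

Every row has $f_j\ge c/6$, so $r\bar R<0.61$. The left side is then below $0.61\,(0.61+3/16)<0.49$, as required.

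Finally, suppose that the only $+$ in the side, say $k$, is critical in $\sigma$. Let $l$ be its $-$ neighbour. Since $i$ is full, $l$ is not adjacent to $i$. So $k$ is still the only leaf of $l$ in $\sigma^e$, and Rule 3 applies there. With $m=m_j$,

$$
R^0=\frac1r+B_m,\qquad B_m=\frac{(m-1)c}{2}-\zeta_m .
$$

Inequality (11) becomes

$$f_j/r^2+\psi(B_m+Yc/8)>\tfrac29cY .$$

We have $B_0\ge-1.18c$, $B_1\ge-0.88c$ and $B_2\ge-0.585c$. Also $f_j=c/12,\ c/12,\ c/18$ for $m=0,1,2$, so $f_j/r^2\ge2.3c,\ 2.3c,\ 1.53c$ respectively.

- At $Y=0$ the inequality follows from (9).
- At $Y=9$ and $m\le1$, the $\psi$ term is at least $-0.08c$, and $2.3-0.08>2$.
- At $Y=9$ and $m=2$, the $\psi$ term is at least $\psi(0.54c)\ge0.54c/1.09>0.49c$, and $1.53+0.49>2$.

This proves (11), and with it (7).

### 2.5. End of the proof

Fix $V$ and $c$. A full site with four sides $000$ occurs only in a star. In an irregular cluster, (7) is therefore always strict.

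The budgets take finitely many values. So we can choose $\theta>0$ such that (7) stays strict when each $w_j=1/R_j$ is replaced by $1/((1-\theta)R_j)$. We give the reverse exchange the weight $(1-\theta)R_j$, which is strictly below its budget. Together with Section 2.3, this leaves a surplus of at least some $\gamma_1>0$ at every $-$ site. Hence

$$
K_C\ge\gamma_1N_-+c\cdot\#\{\text{bonds of $C$ joining two free sites}\}.
$$

Every site of $C$ either lies within distance $2$ of a $-$ site of $C$ or is an end of such a bond. At most $13$ sites lie within distance $2$ of a given site. So $K_C\ge\min(\gamma_1/13,\,c/2)\,|C|$.

Since $K_C$ is affine in $c$, the smaller of the constants for $c=0.74$ and $c=V$ works on the whole interval. ∎

## 3. Effect of local correlations on the phase states

### 3.1. Ground states

Take an $L\times L$ torus with $L\ge8$ divisible by $4$. Let $e(x)$ be the ground-state energy per site at doping $x$, without the $\mu$ term. In units of $t$,

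$$
\Delta_c=\tfrac12\Big(V+\sqrt{9V^2+4}\Big),\qquad \Delta_1:=\Delta_c-2V+1.48 .
$$

In the following statement every star is in the state (4), and the listed states span the whole ground space.

**Theorem 1.** *Let $V\ge3/4$.*

**(a)** *If $\Delta>\Delta_c$ and $0\le x\le1/2$, then $e(x)=x\Delta$. The ground states are the configurations of singles. If $\Delta<\Delta_c$ and $3\le xN<N/2$, then $e(x)<x\Delta$.*

**(b)** *If $\Delta_1\le\Delta<\Delta_c$ and $3/8\le x\le1/2$, then*
$$e(x)=(1-x)\Delta-(1-2x)\Delta_c .$$
*The ground states are obtained from a checkerboard of $+$ and $0$ by turning $(1/2-x)N$ of the $0$ sites into centres of stars, no two of which share an arm.*

**(c)** *If $\Delta_1\le\Delta<\Delta_c$ and*
$$0<2\Delta_c-\Delta-\mu<\min\big(\gamma,\,2\Delta_c-2\Delta\big),$$
*then the ground states of (1) are the close packings of stars. All of them have $x=3/8$.*

**(d)** *If $0<\Delta_c-\Delta<3\gamma/8$, $0\le x\le3/8$ and $xN/3$ is an integer, then*
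$$e(x)=x(5\Delta-2\Delta_c)/3 .$$
*The ground states are all arrangements of $xN/3$ mutually non-adjacent stars on a background of $0$ sites.*

*Proof.* A star carries charge $3$ and has energy $5\Delta-2\Delta_c$ without the $\mu$ term. It touches $16$ bonds, and no other cluster touches these. So the number $n$ of stars is at most $N/8$. Centres on the lattice generated by $(2,2)$ and $(2,-2)$ attain this bound. Deleting stars from this packing, or replacing their centres by $0$, realizes every doping in (d) and (b).

(a) Choose $\mu=\Delta$. Then $a=0$, $c=V$ and $\varepsilon>0$. By (2) and the Lemma, $H=\varepsilon N_-+K\ge0$, with equality exactly when all clusters are singles.

For the second claim, put one star in a checkerboard and delete singles until the doping is $x$. The energy differs from $xN\Delta$ by $(5\Delta-2\Delta_c)-3\Delta=2(\Delta-\Delta_c)<0$.

(b) Choose $\mu=2\Delta_c-\Delta$. Then $\varepsilon=0$ and $c=\Delta/2-r\in[0.74,V)$. Hence $H\ge-aN/2$. Equality holds exactly when $E_{00}=0$ and every cluster is a single or a star in the state (4).

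In that case every bond joins a single or an arm to a $0$ site or a centre. The singles and arms therefore fill one sublattice. Each star lowers the charge of the checkerboard by one. The energy is $e(x)=-a/2+\mu x$.

(c) Here $\varepsilon=-\delta$ with $0<\delta<\gamma$, and $0.74<c<V$. So

$$
H+\frac{aN}2\ge(V-c)E_{00}+(\gamma-\delta)\sum_{C\text{ irregular}}|C|-\delta n\ge-\frac{\delta N}8 .
$$

Equality holds exactly for the close packings of stars in the state (4).

(d) Put $\delta=2(\Delta_c-\Delta)/3$ and $\mu=\Delta-\delta$. Then

$$H=K\big|_{c=V}+\delta(N_+-4N_-).$$

A star in the state (4) contributes $0$, and a single contributes $\delta>0$. An irregular cluster contributes at least $(\gamma-4\delta)|C|>0$. ∎

The possible centres in (b) form a square lattice rotated by $45^\circ$, whose faces are the $+$ sites. Stars without common arms are therefore exactly the packings of $2\times2$ hard squares on this lattice, at packing fraction $4-8x$.

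Set $\mu=2\Delta_c-\Delta-T\ln z$ and let $T\to0$ at fixed $L$. A packing of $n$ stars then has weight $z^n$, so we obtain the hard-square model at fugacity $z$.

Hadas and Peled [12, Theorems 1.1 and 1.2] proved that for large $z$ every periodic Gibbs measure of that model is a mixture of four extremal measures with columnar order. In the limit $T\to0$ followed by $L\to\infty$, dense stars thus order along lattice diagonals and break the fourfold rotation symmetry. Published simulations of hard squares [13] place the onset at a packing fraction near $0.93$, which corresponds to $x\approx0.384$.

### 3.2. Low temperatures

The ground states in (b) are macroscopically degenerate for $3/8<x<1/2$. Charge order nevertheless survives heating. Consider the domain $|i_1|+|i_2|\le2\ell$ with open boundaries, and let $|i-j|$ be the lattice distance.

**Theorem 2.** *Let $V\ge3/4$, $0<\mu-\Delta\le4V-2.96$ and $\mu+\Delta\ge2\Delta_c-\gamma/2$. There is $T_0>0$ such that, for $T<T_0$ and all $\ell$,*

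$$
\langle S_{iz}\rangle\ge0.4\quad(i\text{ even}),\qquad \langle S_{iz}\rangle\le0.1\quad(i\text{ odd}),
$$

$$
\big|\langle S^2_{i+}S^2_{j-}\rangle\big|\le e^{-|i-j|}\quad(|i-j|>2).
$$

Shifting the domain by one site gives the opposite charge order.

*Proof.* We adapt Dobrushin's shift argument [14]. Outside the domain, put $+$ on even sites and $0$ on odd sites. The domain then has only $0$ neighbours, and (2) holds up to a constant.

The Gibbs state is a mixture over arrangements of clusters. With $\beta=1/T$, an arrangement has the weight

$$e^{-\beta aE_{00}/4}\prod_C\operatorname{Tr}e^{-\beta(K_C+\varepsilon N_-)} .$$

By the Lemma, the irregular clusters on a given set $C$ have total weight at most $2^{|C|}e^{-\beta\gamma|C|/2}$.

Call a bond *bad* if it is $00$ or touches an irregular cluster. A *contour* is a connected component of the edges dual to bad bonds. Give the sign $+1$ to even singles, even arms, odd $0$ sites and odd centres. Give the sign $-1$ to the other sites outside irregular clusters. A bond that is not bad joins sites of equal sign.

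Deleting the bonds of a contour $\Gamma$ cuts the lattice into pieces. Some pieces are individual sites of irregular clusters. In each other piece, the *rim* (the sites incident to $\Gamma$) consists of $0$ sites. Since $\Gamma$ is a whole connected component, consecutive rim sites are joined by bonds that are not bad. So all rim sites of one piece have the same sign, and hence the same parity.

Suppose that the rim of the unbounded piece is odd. The even case is symmetric. Erase the irregular clusters of $\Gamma$, and shift every piece with an even rim by $(1,0)$. Fill the uncovered sites with $+$ if they are even and with $0$ if they are odd.

After the shift all rims are odd, and pieces overlap only in rim sites. Every even site of a piece has its four neighbours in that piece. Every newly filled even site has only $0$ neighbours. The new arrangement is therefore admissible. It keeps all the other clusters and $00$ bonds, and it gains only singles, which have weight one.

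Given $\Gamma$ and its irregular sites, this map is injective. There are at most $|\Gamma|/2$ such sites, each touching four bonds, and at most $2^{|\Gamma|/2}$ ways to choose them. It follows that

$$
\operatorname{Prob}(\Gamma\text{ is a contour})\le\big(2e^{-\beta\kappa}\big)^{|\Gamma|},\qquad \kappa=\min(a/4,\gamma/8).
$$

The number of contours of a given length enclosing a given site grows at most exponentially. At low $T$, a site therefore has sign $+1$ with probability at least $0.95$.

A single or an arm has $\langle S_z\rangle\ge1/2$, because the four arms of a star are equivalent. At low $T$ a centre has $\langle S_z\rangle\le0$, by (4) and the gap $1/r$. This gives the first two bounds.

The pair correlator receives contributions only when $i$ and $j$ lie in one cluster. For $|i-j|>2$ that cluster is irregular, and it belongs to a contour through the bonds at $i$ of length at least $|i-j|$. Summing over such contours gives the last bound. ∎

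### 3.3. Comparison with MFA and QMC

At $V=0.75t$, the values of $\Delta$ at which the CO1 boundary reaches $x=1/2$ are:

| MFA [2, 3] | QMC, $12\times12$ [2] | Theorem 1 |
|---|---|---|
| $1.5t$ | $\approx2.0t$ | $\frac{3+\sqrt{145}}8\,t=1.8802t$ |

The exact boundary does not depend on $x$ for $0<x<1/2$ in the thermodynamic limit. The same threshold holds on the $12\times12$ lattice for every doping covered by Theorem 1(a).

The energy in Theorem 1(b) is the CO2 energy with $2V$ replaced by $\Delta_c$. This is an exact instance of the renormalization described in [4].

The replacement is valid only down to $x=3/8$, because overlapping stars cost energy. Just below $\Delta_c$, the slope of $e(x)$ jumps there by $8(\Delta_c-\Delta)/3$. Neither this incompressible phase nor the columnar order appears in [2–4].

The interval $[\Delta_1,\Delta_c)$ is approximately $[1.860,1.880)\,t$ for $V=0.75t$, $[1.783,2.303)\,t$ for $V=t$, and $[1.642,4.162)\,t$ for $V=2t$. Its upper end is exact. Its lower end comes from the condition $c\ge0.74$ in the Lemma and is not claimed to be a phase boundary.

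## 4. Conclusion

For $V\ge0.75t$ we have found the exact value of the local correlation parameter below which pair transfer enters the ground state at $0<|x|<1/2$. Just below this value the ground states are packings of entangled five-site stars. They have a plateau at $|x|=3/8$ and, for $3/8\le|x|\le1/2$, map exactly onto hard squares. Quantum fluctuations thus create new phases in addition to shifting the mean-field boundaries.

We have not located the superfluid boundary or the scale $\Delta\approx1.1t$ reported in [4], and we have not evaluated $\gamma$ or $T_0$. Charge order is proved at positive temperature, while columnar order is obtained only in the limit $T\to0$.

## References

1. O. Dutta et al., Rep. Prog. Phys. **78**, 066001 (2015).
2. Yu. D. Panov, A. S. Moskvin, E. V. Vasinovich, V. V. Konev, Physica B **536**, 464 (2018); arXiv:1902.05986.
3. V. V. Konev, Yu. D. Panov, Fiz. Tverd. Tela **63**, 1361 (2021); arXiv:2109.12231.
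4. V. A. Ulitko, V. V. Konev, A. A. Chikov, Y. D. Panov, arXiv:2311.16455.
5. C. Borgs, J. Jędrzejewski, R. Kotecký, J. Phys. A **29**, 733 (1996).
6. R. Kotecký, B. Lees, arXiv:1605.06279.
7. P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
8. J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).
9. W. Holsztyński, J. Slawny, Commun. Math. Phys. **61**, 177 (1978).
10. K. Takano, K. Kubo, H. Sakamoto, J. Phys.: Condens. Matter **8**, 6405 (1996).
11. M. E. Zhitomirsky, H. Tsunetsugu, Phys. Rev. B **70**, 100403(R) (2004).
12. D. Hadas, R. Peled, arXiv:2206.01276.
13. H. C. M. Fernandes, J. J. Arenzon, Y. Levin, J. Chem. Phys. **126**, 114508 (2007); K. Ramola, K. Damle, D. Dhar, Phys. Rev. Lett. **114**, 190601 (2015).
14. R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).
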